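# Partitions with pairwise independent iterates

Claude

*Autonomous unpublished manuscript*

### Abstract

Krengel's theorem provides, in every weakly mixing system, a dense set of partitions that are independent along some infinite sequence of times. In zero entropy such a sequence must have density zero. If only pairwise independence is required, the evident obstruction to using all times is spectral: the system needs a Lebesgue component. We prove that no spectral condition is sufficient. There is a transformation with countable Lebesgue spectrum in which no non-trivial partition is pairwise independent along a set of positive density. Moreover, no non-constant function in any $L^p$, $p>2$, has correlations decaying at a rate fixed in advance. In the other direction we prove that horocycle maps, and more generally ergodic unipotent maps of semisimple homogeneous spaces, have partitions of every distribution with pairwise independent iterates. Their Lebesgue spectrum even has an orthonormal basis of $\pm1$-valued functions.

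## 0. Introduction

Weak mixing is a spectral property, but Krengel [K] found that it can also be expressed through exact independence of sets. By a system we mean an invertible measure-preserving transformation $T$ of a standard probability space $(X,\mu)$. Partitions are finite and ordered, and $d(P,Q)$ is the measure of the set on which $P$ and $Q$ disagree.

**Theorem (Krengel).** *$T$ is weakly mixing if and only if every partition can be approximated arbitrarily well by a partition $Q$ with the same distribution for which $\{T^{-n_i}Q\}$ is jointly independent for some infinite sequence $\{n_i\}$.*

Del Junco, Reinhold and Weiss [JRW] simplified the proof and obtained independence along IP-sets. Begun and del Junco extended the theorem to amenable groups [BJ1] and to random dynamical systems [BJ2]. In these constructions each new time is chosen far beyond the previous ones. Some sparseness is unavoidable, since joint independence of a non-trivial partition along a set of positive upper Banach density forces positive entropy. Conversely, an ergodic system of positive entropy has a non-trivial partition that is independent along all of $\mathbb Z$, by Sinai's theorem [S].

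Entropy is no obstruction to *pairwise* independence. Robertson and Womack [RW] studied pairwise independent stationary processes, and Flaminio [F] constructed mixing ones of zero entropy. Ryzhikov [R] proved that every mixing transformation has, for each $\epsilon>0$, a set whose images are pairwise $\epsilon$-independent. To have $\epsilon=0$ one needs a Lebesgue component in the spectrum, because the centered indicator of the set must have orthogonal iterates.

This leaves two questions. Does Lebesgue spectrum produce sets with pairwise independent iterates, as continuous spectrum produces Krengel's partitions? And do such sets exist in the classical zero entropy example of Lebesgue spectrum, the horocycle flow [P]? We answer the first question negatively and the second positively.

For a real function $f$ of mean zero put $c_f(n)=\int (f\circ T^n) f\,d\mu$, and let $\sigma_f$ be its spectral measure.

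**Theorem 1.** *Let $(r_n)_{n\ge0}$ be a positive sequence decreasing to $0$. There is a system with countable Lebesgue spectrum in which every real $f\neq0$ of mean zero that belongs to $L^p$ for some $p>2$ has the following properties.*

1. *$\limsup_{n\to\infty}|c_f(n)|/r_n=\infty$.*
2. *The density of $\sigma_f$ belongs to no $L^s$ with $s>1$.*
3. *There is no set $\Sigma\subset\mathbb Z$ of positive upper Banach density such that the functions $f\circ T^n$, $n\in\Sigma$, are pairwise orthogonal.*

*In particular, no non-trivial partition has pairwise independent iterates along a set of positive upper Banach density.*

The range of $p$ is sharp: the same system has an orthonormal basis of $L^2_0$ consisting of iterates of functions with $c_f(n)=0$ for all $n\ne0$. Lebesgue spectrum is commonly established by exhibiting bounded functions with square-summable correlations. Theorem 1 shows that such functions need not exist.

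The obstruction can be seen in a small example. Let $s_1,\dots,s_n$ be independent signs of mean $\eta$, where $n\eta^2\ll1\ll n\eta$. Their product lies within $(n\eta^2)^{1/2}$, in $L^2$, of $\prod(s_i-\eta)$, which is orthogonal to every function that omits one of the variables. On the other hand
$$\prod s_i-\prod(s_i-1)$$
is a sum of functions that each omit a variable, and $\|\prod(s_i-1)\|_1=(1-\eta)^n$ is tiny. We will build processes in which a function omitting a variable is nearly periodic. The product then has an almost flat spectrum, and yet it is close in $L^1$ to a sum of nearly periodic functions. A bounded function with rapidly decaying correlations cannot correlate with it.

For the positive results, call $T$ a *horocyclic map* if $T=u_1$, where $(u_s)$ and $(a_t)$ are measurable measure-preserving flows on a non-atomic space, $(u_s)$ is ergodic, and
$$a_t\circ u_s=u_{e^ts}\circ a_t .$$
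Examples are the time-one maps of horocycle flows on hyperbolic surfaces of finite area. By the Jacobson–Morozov theorem, so are the time-one maps of all ergodic unipotent flows on quotients of semisimple Lie groups by lattices. These examples have zero entropy.

**Theorem 2.** *Let $T$ be a horocyclic map.*

*(a) For every partition $P$ and $\epsilon>0$ there are a partition $Q$ and an integer $L$ such that $Q$ has the same distribution as $P$, $d(P,Q)<\epsilon$, and $T^{-n}Q$ is independent of $Q$ for all $|n|\ge L$.*

*(b) Every finite probability vector is the distribution of a partition whose iterates under $T$ are pairwise independent.*

Part (a) is a pairwise form of Krengel's theorem along an arithmetic progression. Our last result says that the whole spectrum of $T$ is carried by sets.

**Theorem 3.** *For every horocyclic map $T$ there are functions $f_1,f_2,\dots$ with values $\pm1$ such that $\{f_j\circ T^n: j\ge1,\ n\in\mathbb Z\}$ is an orthonormal basis of $L^2_0$.*

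Equivalently, there are sets $B_j$ of measure $1/2$ such that all the sets $T^{-n}B_j$ are pairwise independent and their indicators, together with the constants, span $L^2$. The Walsh functions give such a basis for the Bernoulli $(1/2,1/2)$ shift. Thus the horocycle map shares this property with that shift, while the spectrally isomorphic system of Theorem 1 is as far from it as possible.

The plan of correcting approximate independence to exact independence comes from [JRW], [BJ1] and [BJ2]. There each step involves finitely many conditions. Here infinitely many must be met at once, and we do this in the Wiener algebra. The passage from functions to sets follows the scheme of Nash [N], in the form given by De Lellis and Székelyhidi [DS]. The commutator estimate we need is of the kind used in [FU] and [T].

Section 1 fixes notation. Section 2 proves a statement about product spaces (Proposition 1), from which Theorem 1 is derived in Section 3. Section 4 proves Theorems 2 and 3 and is independent of Sections 2 and 3.

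## 1. Notation and Preliminaries

A partition is regarded as a measurable map from $X$ to a finite set. The circle carries normalized Lebesgue measure. For $f\in L^2_0$, real or complex, $\sigma_f$ is the measure with $\int e^{in\theta}d\sigma_f=\langle f\circ T^n,f\rangle$. The norm of a measure is its total variation. The spectral theorem gives
$$\|\sigma_f-\sigma_{f'}\|\le\|f-f'\|_2\,(\|f\|_2+\|f'\|_2).\tag{1.1}$$

For positive integers $l,M$ put
$$A_{l,M}f=\frac1l\sum_{j=0}^{l-1}f\circ T^{jM},\qquad \alpha_f(l)=\sup_{M\ge1}\|A_{l,M}f\|_2 .$$
Given the sequence $(r_n)$ of Theorem 1, put
$$\psi(l)=\Bigl(\frac1l\sum_{j=0}^{l-1}r_j\Bigr)^{1/2}+\frac1{\log(l+1)} .$$
Then $\psi(l)\to0$. The three conclusions of Theorem 1 reduce to a single one.

**Lemma 1.** *Suppose $T$ has absolutely continuous spectrum on $L^2_0$. If a real $f\in L^2_0$ fails one of the properties 1, 2, 3, then $\alpha_f(l)=O(\psi(l))$.*

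**Proof.** If $c_f(n)=O(r_n)$, use $\|A_{l,M}f\|_2^2\le\frac2l\sum_{j<l}|c_f(jM)|$ and $r_{jM}\le r_j$.

Suppose $\sigma_f$ has a density $D\in L^s$, and let $s'$ be the conjugate exponent. The function $K(\theta)=l^{-1}\sum_{j<l}e^{ijM\theta}$ satisfies $|K|\le1$ and $\int|K|^2=1/l$. Hence $\|A_{l,M}f\|_2^2=\int|K|^2D\le\|D\|_s\,l^{-1/s'}$.

Finally, suppose the iterates are orthogonal along a set $\Sigma$ of upper Banach density $\kappa>0$. For $g\in L^2$ and $t\in\mathbb Z$, Bessel's inequality gives
$$\sum_{n\in\Sigma-t}|\langle g,f\circ T^n\rangle|^2\le\|f\|_2^2\|g\|_2^2 .$$
Average over $t$ in long intervals on which the density of $\Sigma$ tends to $\kappa$. This gives $\kappa\sum_{n\in\mathbb Z}|\langle g,f\circ T^n\rangle|^2\le\|f\|_2^2\|g\|_2^2$. By duality, $\alpha_f(l)^2\le\|f\|_2^2/(\kappa l)$. ∎

## 2. Functions on a product space

There is no transformation in this section, and all functions are real. Fix $1<q<2$.

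A *product space* is a finite product $\Omega=\prod_i\Omega_i$ of standard probability spaces. Let $E_i$ denote integration in the $i$-th coordinate, and put
$$\Pi=\prod_i(I-E_i).$$
This is the orthogonal projection onto the top term of Hoeffding's decomposition [H]. Its range consists of the functions with $E_iF=0$ for all $i$. Its kernel consists of the sums $\sum_iH_i$ in which $H_i\in L^2$ does not depend on the $i$-th coordinate.

For $F\in L^2(\Omega)$ define
$$\lambda(F)=\|F-\Pi F\|_2,\qquad \delta(F)=\inf\{\|B\|_q: B\in L^2,\ \Pi B=\Pi F\}.$$
Thus $\lambda$ is the $L^2$-distance to the range of $\Pi$, and $\delta$ is the $L^q$-distance to its kernel. Both are seminorms dominated by the $L^2$-norm. Neither increases if we enlarge a coordinate $\Omega_i$ by independent variables on which $F$ does not depend.

On the product of two product spaces we have $\Pi(F\otimes F')=\Pi F\otimes\Pi F'$. Consequently, for unit vectors $F,F'$ in $L^2$,
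$$\lambda(F\otimes F')^2\le\lambda(F)^2+\lambda(F')^2,\qquad\delta(F\otimes F')\le\delta(F)\,\delta(F').\tag{2.1}$$

**Proposition 1.** *Let $(Y,\nu)$ be a standard probability space, $\mathcal F$ a finite subset of $L^2_0(\nu)$, and $\epsilon>0$. There are a product space $\Omega$ and a measure-preserving map $\Phi:\Omega\to Y$ such that*
$$\lambda(F\circ\Phi)<\epsilon\quad\text{and}\quad\delta(F\circ\Phi)<\epsilon\qquad\text{for all }F\in\mathcal F.$$

*Remark.* For $q=2$ this would be impossible. Another instance of such a gap between $L^2$ and $L^q$ is the approximation of Walsh functions by subspaces of low dimension [M].

We need two lemmas.

**Lemma 2.** *For every $\epsilon>0$ there are a product space and a symmetrically distributed function $g$ on it such that $\Pi g=g$, $\|g\|_2=1$ and $\delta(g)<\epsilon$. Moreover, $\|g-g'\|_2<\epsilon$ for some $g'$ with $\int g'^4\le4$.*

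**Proof.** Let $p>2$ be conjugate to $q$. Let $\beta$ equal $\sqrt2$ with probability $1/3$ and $-1/\sqrt2$ with probability $2/3$. Then $1,\beta$ is an orthonormal basis for the functions on this two-point space.

The function $\|\beta\|_p^{-p}|\beta|^{p-1}\operatorname{sgn}\beta$ has inner product $1$ with $\beta$, so it equals $\beta+z$ for a constant $z$. Computing its norm gives
$$\|\beta+z\|_q=\|\beta\|_p^{-1}.$$
Put $h=\mathbb E(\beta^2\log|\beta|)=\frac16\log2$. Jensen's inequality for the probability measure weighted by $\beta^2$ is strict here, and gives $\log\mathbb E|\beta|^p>(p-2)h$. So we can choose $\kappa>h$ with
$$(p-2)\kappa<\log\mathbb E|\beta|^p .$$

Let $n$ be large and $J=\lceil e^{2\kappa n}\rceil$. The coordinate $\Omega_0$ carries independent fair signs $s_1,\dots,s_J$. For $1\le i\le n$, the coordinate $\Omega_i$ carries independent copies $\beta_{i1},\dots,\beta_{iJ}$ of $\beta$. Define
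$$y_j=s_j\prod_{i=1}^n\beta_{ij},\qquad g=J^{-1/2}\sum_jy_j,\qquad B=J^{-1/2}\sum_js_j\prod_{i=1}^n(\beta_{ij}+z).$$
Then $g$ is symmetric, $\|g\|_2=1$, and $\Pi B=\Pi g=g$.

Integrating first over the signs and using $q<2$, we get
$$\mathbb E|B|^q\le J^{-q/2}\,\mathbb E\Bigl(\sum_j\prod_i(\beta_{ij}+z)^2\Bigr)^{q/2}\le J^{1-q/2}\|\beta\|_p^{-qn}.$$
Therefore $\|B\|_q^p\le J^{p/2-1}(\mathbb E|\beta|^p)^{-n}$. This tends to $0$ as $n\to\infty$, by the choice of $\kappa$.

Let $y_j'=y_j1_{\{|y_j|\le\sqrt J\}}$ and $g'=J^{-1/2}\sum y'_j$. The $y'_j$ are independent and symmetric, so $\mathbb Eg'^4\le3+J^{-1}\mathbb Ey_1'^4\le4$. Also
$$\|g-g'\|_2^2=\mathbb E\bigl(y_1^2\,1_{\{|y_1|>\sqrt J\}}\bigr).$$
Under the probability measure weighted by $y_1^2$, the variables $\log|\beta_{i1}|$ are independent with mean $h<\kappa$. So the last quantity tends to $0$ by the weak law of large numbers. ∎

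**Lemma 3.** *For every $\epsilon>0$ there are a product space and a function $b$ on it with values $\pm1$ and mean zero such that $\lambda(b)<\epsilon$ and $\delta(b)<\epsilon$.*

**Proof.** Let $C\ge12$ be an integer, and take $g$ from Lemma 2 with $C^{-2}$ in place of $\epsilon$. Let $u$ be the point of $[-C,C]$ nearest to $g$. Then
$$\|g-u\|_2\le\|g-g'\|_2+\|g'1_{\{|g'|>C\}}\|_2\le3/C .$$

Enlarge each coordinate by an independent variable $\theta_i$, uniform on $\mathbb R/\mathbb Z$. Put $b_0=1$ if $\sum\theta_i$ lies in the arc $[0,\frac12(1+u/C))$, and $b_0=-1$ otherwise. Integrating $b_0$ over any one $\theta_i$ gives $u/C$. Hence $b_0$ has mean zero, and $b_0-u/C$ lies in the range of $\Pi$. So does $g$, and therefore
$$\lambda(b_0)=\lambda\bigl((u-g)/C\bigr)\le3C^{-2}.$$

Since $\mathbb E(gu)\ge1-3/C\ge3/4$, we have
$$\|b_0-g/C\|_2^2=1-2C^{-2}\,\mathbb E(gu)+C^{-2}\le1-\tfrac12C^{-2}.$$
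It follows that
$$\delta(b_0)\le\|b_0-g/C\|_2+\delta(g)/C\le1-\tfrac14C^{-2}+C^{-3}\le1-\tfrac16C^{-2}.$$
Let $b$ be the tensor product of $C^3$ copies of $b_0$. By (2.1), $\lambda(b)^2\le9/C$ and $\delta(b)\le e^{-C/6}$. Take $C$ large. ∎

**Proof of Proposition 1.** The space $Y$ is a measure-preserving image of the group $V=(\mathbb Z/2)^{\mathbb N}$ with Haar measure, so we may assume $Y=V$. Each $F\in\mathcal F$ can be approximated in $L^2$ by a finite combination of non-trivial characters. Since $\lambda$ and $\delta$ are seminorms dominated by the $L^2$-norm, it suffices to treat a non-empty finite set $\mathcal F$ of non-trivial characters.

For each $\chi\in\mathcal F$ take a copy $\Omega_\chi$ of the space of Lemma 3, with its function $b$. Enlarge each of its coordinates by an independent Haar-distributed element $k_i$ of $\ker\chi$. Choose $v\in V$ with $\chi(v)=-1$, and define
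$$w_\chi=\sum_ik_i\ \ \text{ if }b=1,\qquad w_\chi=v+\sum_ik_i\ \ \text{ if }b=-1 .$$
Then $w_\chi$ is Haar distributed on $V$, and $\chi(w_\chi)=b$. Any other non-trivial character $\chi'$ is non-trivial on $\ker\chi$. So $E_i\,\chi'(w_\chi)=0$ for every $i$, that is, $\lambda(\chi'(w_\chi))=0$.

Put $\Omega=\prod_\chi\Omega_\chi$ and $\Phi=\sum_\chi w_\chi$. For $\chi\in\mathcal F$, the function $\chi\circ\Phi$ is the tensor product of $b$ with $\pm1$-valued functions on which $\lambda$ vanishes. By (2.1), $\lambda(\chi\circ\Phi)\le\lambda(b)$ and $\delta(\chi\circ\Phi)\le\delta(b)$. ∎

## 3. Lebesgue spectrum without pairwise independent iterates

Let $S$ be the shift on $Y=\{0,1\}^{\mathbb Z}$. A function on $Y$ is *local* if it depends on finitely many coordinates. Let $\mathcal G$ be the countable set of local functions with values in $\mathbb Q+i\mathbb Q$. For an invariant probability measure $\nu$, write $\sigma_g^\nu$ for the spectral measure of $g-\int g\,d\nu$.

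Let $\mathcal M$ be the set of invariant $\nu$ for which every $\sigma^\nu_g$, $g\in\mathcal G$, is absolutely continuous. These are the measures with absolutely continuous spectrum on $L^2_0$, and all of them are mixing. We give $\mathcal M$ the topology in which $\nu_j\to\nu$ means weak\* convergence together with $\|\sigma_g^{\nu_j}-\sigma_g^\nu\|\to0$ for every $g\in\mathcal G$.

The space $\mathcal M$ is completely metrizable. Indeed, suppose $\nu_j\to\nu$ weak\* and the measures $\sigma_g^{\nu_j}$ are Cauchy in norm. Their limit is absolutely continuous and has the Fourier coefficients of $\sigma_g^\nu$.

We will show that a generic $\nu\in\mathcal M$ satisfies Theorem 1. The first lemma lets us work outside $\mathcal M$ and then return to it. Let $P_\tau$ denote the Poisson kernel, whose Fourier coefficients are $\tau^{|n|}$.

**Lemma 4.** *For every invariant $\nu$ there are measures $\nu_\tau\in\mathcal M$, $0<\tau<1$, such that as $\tau\to1$ we have $\nu_\tau\to\nu$ weak\* and $\|\sigma_g^{\nu_\tau}-P_\tau*\sigma_g^\nu\|\to0$ for every $g\in\mathcal G$.*

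**Proof.** Let $(Z_t)_{t\in\mathbb Z}$ be the following stationary Markov chain on $Y$. With probability $\tau$ we have $Z_{t+1}=SZ_t$. Otherwise the chain restarts from an independent sample of $\nu$. Let $\nu_\tau$ be the law of the sequence $x_t=(Z_t)_0$.

Conditionally on a restart between two windows, the restrictions of $x$ to those windows are independent and have their unconditional laws. So correlations of local functions decay exponentially, and $\nu_\tau\in\mathcal M$.

If $g$ depends on the coordinates in $[-R,R]$, then $g(x)=g(Z_0)$ outside an event of probability at most $2R(1-\tau)$. The spectral measure of $g(Z_0)-\int g\,d\nu$ is exactly $P_\tau*\sigma_g^\nu$. Now apply (1.1). ∎

**Lemma 5.** *A generic $\nu\in\mathcal M$ has countable Lebesgue spectrum.*

**Proof.** Let $\mathcal V_k$ be the set of $\nu\in\mathcal M$ for which there are $g_1,\dots,g_k\in\mathcal G$ whose matrix of cross-spectral densities has positive determinant on a set of measure greater than $1-1/k$. By polarization these densities depend continuously on $\nu$, as elements of $L^1$. So $\mathcal V_k$ is open. A measure in $\bigcap_k\mathcal V_k$ has infinite multiplicity almost everywhere on the circle, and hence countable Lebesgue spectrum.

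To prove that $\mathcal V_k$ is dense, take $\nu\in\mathcal M$ and flip each symbol independently with a small probability. The resulting measure $\nu'$ is a factor of the product of $\nu$ with a Bernoulli shift, so $\nu'\in\mathcal M$. It is close to $\nu$ by (1.1). It is ergodic and has positive entropy, so by Sinai's theorem it has a non-trivial Bernoulli factor. That factor contains $k$ mean-zero functions whose matrix of cross-spectral densities is the identity. Approximating them in $L^2$ by members of $\mathcal G$ shows that $\nu'\in\mathcal V_k$. ∎

Fix exponents $1<q_k<2$ increasing to $2$. For real $g\in\mathcal G$ and $k\ge1$, let $\mathcal U(g,k)$ be the set of invariant measures $\nu$ with the following property. There are positive integers $l,M_1,\dots,M_n$ and real local functions $H_1,\dots,H_n$ such that
$$\Bigl\|g-\int g\,d\nu-\sum_iA_{l,M_i}H_i\Bigr\|_{L^{q_k}(\nu)}<\frac1k,\qquad\psi(l)\sum_i\|H_i\|_{L^2(\nu)}<\frac1k.\tag{3.1}$$
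This set is weak\* open.

**Proposition 2.** *$\mathcal U(g,k)\cap\mathcal M$ is dense in $\mathcal M$.*

**Proof.** Fix $\nu\in\mathcal M$, a finite set $\mathcal G_0\subset\mathcal G$ containing $g$, and $\epsilon>0$. It is enough to find an invariant $\nu'\in\mathcal U(g,k)$, not necessarily in $\mathcal M$, such that
$$\Bigl|\int f\,d\nu'-\int f\,d\nu\Bigr|<\epsilon,\qquad\|\sigma_f^{\nu'}-\sigma_f^\nu\|<\epsilon\qquad(f\in\mathcal G_0).\tag{3.2}$$
Indeed, for $\tau$ near $1$ the measure $\nu'_\tau$ of Lemma 4 lies in $\mathcal U(g,k)\cap\mathcal M$. It also satisfies (3.2), because convolution with $P_\tau$ is a contraction and $P_\tau*\sigma^\nu_f\to\sigma_f^\nu$ in norm.

*The construction.* We will choose a large integer $L$, then a small $\eta>0$, and finally a large integer $l$. For $f\in\mathcal G_0$ and $0\le r<L$ put $f_r=f\circ S^r-\int f\,d\nu$. Apply Proposition 1, with $q=q_k$ and $\eta$ in place of $\epsilon$, to the real and imaginary parts of all the $f_r$. We obtain $\Omega=\Omega_1\times\dots\times\Omega_n$ and $\Phi:\Omega\to Y$. These do not depend on $l$.

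Put $m=l^2$. Write each integer $0\le t<Lm^n$ as
$$t=r+L(t_1+mt_2+\dots+m^{n-1}t_n),\qquad0\le r<L,\quad0\le t_i<m.$$
Choose independent random points $\xi_i(s)\in\Omega_i$, for $1\le i\le n$ and $0\le s<m$. Attach to the time $t$ its digits and the point
$$\omega_t=(\xi_1(t_1),\dots,\xi_n(t_n))\in\Omega .$$
Concatenate independent copies of this array along $\mathbb Z$, and shift the result by a uniformly distributed offset in $[0,Lm^n)$. This is a stationary process, and we denote its shift by $T$.

Write $r(t)$ for the digit $r$ at time $t$. We call a stretch of times on which $r(t)$ runs from $0$ to $L-1$ a *block*. The point $\omega_t$ is constant on each block. At any fixed time the digits are uniform, and $\omega_t$ is independent of them and has the product law. Define
$$Z_t=S^{r(t)}\Phi(\omega_t),\qquad x_t=(Z_t)_0,$$
and let $\nu'$ be the law of $x$.

Each $Z_t$ has law $\nu$. Suppose the members of $\mathcal G_0$ depend on the coordinates in $[-R,R]$. Then $f(x)=f(Z_0)$ for all $f\in\mathcal G_0$, outside an event of probability at most $2R/L$. Hence the first inequality in (3.2) holds for large $L$, and
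$$\Bigl\|f(x)-\int f\,d\nu'-F\Bigr\|_2=O(L^{-1/2}),\qquad\text{where }F=(f_{r(0)}\circ\Phi)(\omega_0).\tag{3.3}$$
The implied constant depends only on $\mathcal G_0$.

*The spectral measures.* Let $F^*=\Pi(f_{r(0)}\circ\Phi)(\omega_0)$. Then $\|F-F^*\|_2\le2\eta$.

Condition on the offset. If $t$ and $t'$ lie in different blocks, then $\omega_t$ involves a variable $\xi_i(s)$ that does not occur in $\omega_{t'}$. So functions in the range of $\Pi$, evaluated at $\omega_t$ and at $\omega_{t'}$, are orthogonal. It follows that $\sigma_{F^*}$ has the density
$$\frac1L\Bigl\|\sum_{r=0}^{L-1}e^{-ir\theta}\,\Pi(f_r\circ\Phi)\Bigr\|_2^2 .$$
The same expression without $\Pi$ is the $L$-th Fejér mean of $\sigma_f^\nu$. The difference between the two is the same expression with $I-\Pi$ in place of $\Pi$. This difference is non-negative and has integral at most $4\eta^2$.

The Fejér means of the absolutely continuous measure $\sigma_f^\nu$ converge to it in norm. By (1.1) and (3.3), we conclude that (3.2) holds if $L$ is large and $\eta$ is small, whatever the value of $l$.

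*The approximation (3.1).* Since $\delta(g_r\circ\Phi)<\eta$, we can write
$$g_r\circ\Phi=B_r+\sum_{i=1}^nH_{r,i},$$
where $\|B_r\|_q<\eta$ and $H_{r,i}\in L^2(\Omega)$ does not depend on the $i$-th coordinate. Put
$$H_i=H_{r(0),i}(\omega_0),\qquad M_i=Lm^{i-1}.$$
The norms $\|H_i\|_2$ do not depend on $l$.

Suppose the digit $t_i$ at time $0$ is at most $m-l$. Advancing time by $jM_i$, with $0\le j<l$, changes that digit alone, so $H_i\circ T^{jM_i}=H_i$. Thus $A_{l,M_i}H_i=H_i$ outside an event of probability at most $1/l$. By Hölder's inequality,
$$\|A_{l,M_i}H_i-H_i\|_q\le2\,l^{-(1/q-1/2)}\|H_i\|_2 .$$
Together with (3.3) this gives
$$\Bigl\|g(x)-\int g\,d\nu'-\sum_iA_{l,M_i}H_i\Bigr\|_q\le O(L^{-1/2})+\eta+2\,l^{-(1/q-1/2)}\sum_i\|H_i\|_2 .$$
Choose $L$ and $\eta$ so that, in addition to the earlier requirements, the first two terms sum to less than $1/2k$. For large $l$ both inequalities of (3.1) then hold for the functions $H_i$.

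Finally, replace each $H_i$ by its conditional expectation given $x$. This operation commutes with the shift and contracts $L^q$ and $L^2$, so both inequalities persist. Approximating the resulting functions in $L^2(\nu')$ by local ones shows that $\nu'\in\mathcal U(g,k)$. ∎

**Proof of Theorem 1.** By Baire's theorem, Lemma 5 and Proposition 2, there is a measure $\nu\in\mathcal M$ with countable Lebesgue spectrum that lies in every $\mathcal U(g,k)$. We take the system $(Y,\nu,S)$.

Let $f\in L^p(\nu)$, $p>2$, be real with mean zero, and suppose that it fails one of the three properties. By Lemma 1 there is a constant $C$ with $\alpha_f(l)\le C\psi(l)$ for all $l$. Note that
$$\langle f,A_{l,M}H\rangle=\langle A_{l,M}f,\,H\circ S^{(l-1)M}\rangle .$$
For large $k$, the exponent $q_k$ exceeds the conjugate of $p$. So (3.1) gives, for every real $g\in\mathcal G$,
$$|\langle f,g\rangle|\le\frac{\|f\|_p}k+\alpha_f(l)\sum_i\|H_i\|_2\le\frac{\|f\|_p+C}k .$$
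Letting $k\to\infty$, we see that $f$ is orthogonal to $\mathcal G$. Hence $f=0$.

The statement about partitions follows by applying property 3 to the centered indicator of an atom. ∎

## 4. Pairwise independent iterates of horocyclic maps

Throughout this section $T=u_1$ is a horocyclic map, and functions on $X$ are real.

Let $U$ and $G$ denote differentiation along $(u_s)$ and $(a_t)$ respectively. Let $\mathcal S$ be the set of $f\in L^\infty$ all of whose iterated derivatives in these two directions exist in the norm of $L^\infty$. It is an algebra, invariant under both flows and closed under composition with smooth functions of several variables.

The two flows generate an action of the affine group. Averaging a bounded function against a smooth compactly supported probability density on this group gives a member of $\mathcal S$. Such averages approximate the function in $L^2$, keep its mean, and take values in the closed convex hull of its range.

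The operators $U$ and $G$ are antisymmetric on $\mathcal S$, and each commutes with its own flow. The commutation relation gives
$$U(f\circ a_t)=e^t(Uf)\circ a_t,\qquad G(f\circ u_s)=(Gf-sUf)\circ u_s.\tag{4.1}$$
Put $N(F)=\max_{0\le j\le2}\|G^jF\|_2$.

**Lemma 6.** *For $F,F'\in\mathcal S$ and $s\ne0$,*
$$|\langle(UF)\circ u_s,UF'\rangle|\le6s^{-2}N(F)N(F').$$

**Proof.** Let $c_{F,F'}(s)=\langle F\circ u_s,F'\rangle$. By (4.1) and the antisymmetry of $G$,
$$s\frac d{ds}c_{F,F'}=c_{GF,F'}+c_{F,GF'} .$$
The inner product in the lemma is $-c''_{F,F'}(s)$. Since $s^2\frac{d^2}{ds^2}=(s\frac d{ds})^2-s\frac d{ds}$, multiplying it by $s^2$ gives six terms, each bounded by $N(F)N(F')$. ∎

**Lemma 7.** *Let $K\subset\mathbb R^d$ be compact and convex with $0$ in its interior. Let $\varphi:X\to K$ have mean zero, and let $\epsilon>0$. There is $F\in\mathcal S^d$ such that $\|UF-\varphi\|_2<\epsilon$ and $UF$ takes its values in a compact subset of the interior of $K$.*

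**Proof.** After smoothing and shrinking we may assume that $\varphi\in\mathcal S^d$ has values in $\theta K$ for some $\theta<1$. For $\eta>0$ put
$$y=\eta\int_0^\infty e^{-\eta s}\,\varphi\circ u_s\,ds .$$
By (4.1) the derivatives of $\varphi\circ u_s$ grow polynomially in $s$, so $y\in\mathcal S^d$. Also $y$ has values in $K$, and $Uy=\eta(y-\varphi)$.

Given $\kappa>0$, choose a smooth $\chi:\mathbb R^d\to[0,1]$ that equals $1$ near $0$, vanishes for $|v|\ge\kappa$, and satisfies $|v|\,|\nabla\chi(v)|\le\kappa$. A slowly varying function of $\log|v|$ will do. Put $F=-\eta^{-1}\chi(y)y$. Then
$$UF=\chi(y)(\varphi-y)+\bigl(\nabla\chi(y)\cdot(\varphi-y)\bigr)y .$$
This differs from $\chi(y)\varphi\in\theta K$ by at most $\kappa(1+\operatorname{diam}K)$. So the condition on the values holds for small $\kappa$, uniformly in $\eta$.

Now let $\eta\to0$. By the mean ergodic theorem $y\to0$ in $L^2$. Hence $UF\to\varphi$ in measure, and so in $L^2$. ∎

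In particular $U\mathcal S$ is dense in $L^2_0$. For $F,\rho\in\mathcal S$ we have $\langle(UF)\circ a_t,\rho\rangle=-e^{-t}\langle F\circ a_t,U\rho\rangle\to0$ as $t\to+\infty$. Therefore the flow $(a_t)$ is mixing.

Let $\mathcal W$ be the linear span of the functions $\sum_nb_nf\circ T^n$, where $f\in U\mathcal S$ and $(b_n)$ is real and summable. Members of $\mathcal W$ have mean zero and are uniform limits of members of $\mathcal S$. For column vectors $f,g$ with entries in $\mathcal W$ define
$$D_{f,g}(\theta)=\sum_ne^{-in\theta}\int(f\circ T^n)\,g^{\top}d\mu,\qquad D_f=D_{f,f}.$$
By Lemma 6 the entries belong to the algebra $\mathbb A$ of Fourier series with real summable coefficients. We give $\mathbb A$ its $\ell^1$-norm.

A matrix $p(\theta)=\sum p_ne^{in\theta}$ over $\mathbb A$ acts on such vectors by $pf=\sum p_nf\circ T^n$. This action is bounded in the uniform norm, and $D_{pf,p'g}=pD_{f,g}p'^*$. Let $\mathcal P$ be the set of square matrices over $\mathbb A$ that are Hermitian and positive definite for every $\theta$.

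The next lemma turns approximate correlations into exact ones.

**Lemma 8.** *Let $D\in\mathcal P$. Suppose $f_j\in\mathcal W^d$ are uniformly bounded, $D_j$ are Hermitian matrices over $\mathbb A$, and both $D_{f_j}$ and $D_j$ tend to $D$ in $\mathbb A$. Then for large $j$ there are matrices $p_j\to I$ in $\mathbb A$ with $D_{p_jf_j}=D_j$. In particular $\|p_jf_j-f_j\|_\infty\to0$.*

**Proof.** By Wiener's lemma, the spectrum of a member of $\mathcal P$ in the complexified matrix algebra is a compact subset of $(0,\infty)$. By the holomorphic functional calculus, the maps $D\mapsto D^{\pm1/2}$ are continuous from $\mathcal P$ to this algebra. They preserve the symmetry $D(-\theta)=\overline{D(\theta)}$, so the coefficients stay real. Take $p_j=D_j^{1/2}D_{f_j}^{-1/2}$. ∎

Fix $\zeta\in\mathcal S$ such that $\xi=U\zeta$ is non-zero and $\|\xi\|_\infty\le1$. Put $\gamma=\|\xi\|_2^2$. For large $t$, the function $\xi\circ a_t$ behaves like white noise, and it can be modulated by any smooth amplitude.

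**Lemma 9.** *For $\rho\in\mathcal S$ put $h_t=e^{-t}U\bigl(\rho\cdot(\zeta\circ a_t)\bigr)\in\mathcal W$. As $t\to+\infty$,*
$$\|h_t-\rho\cdot(\xi\circ a_t)\|_\infty\to0,\qquad\Bigl\|D_{h_t}-\gamma\int\rho^2\Bigr\|_{\mathbb A}\to0,\qquad\|D_{h_t,f}\|_{\mathbb A}\to0\quad(f\in\mathcal W).$$
*In particular $h_t\to0$ weakly. For $\rho=1$ we have $h_t=\xi\circ a_t$.*

**Proof.** By (4.1), $h_t=\rho\cdot(\xi\circ a_t)+e^{-t}(U\rho)(\zeta\circ a_t)$, which gives the first limit.

Since $G$ commutes with $a_t$, the quantity $N(\rho\cdot(\zeta\circ a_t))$ is bounded in $t$. By Lemma 6, the coefficients of $D_{h_t}$ with $n\ne0$ are $O(e^{-2t}n^{-2})$. The zeroth coefficient tends to $\gamma\int\rho^2$, because $(a_t)$ is mixing.

For the third limit it suffices to take $f\in U\mathcal S$. The coefficients with $n\neq0$ are then $O(e^{-t}n^{-2})$, and the zeroth is $-e^{-t}\langle\rho\cdot(\zeta\circ a_t),Uf\rangle$. ∎

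Applying Lemma 8 to $f+h_tv$ gives the inductive step for both theorems.

**Corollary 1.** *Let $f\in\mathcal W^d$, $\rho\in\mathcal S$ and $v\in\mathbb R^d$. Suppose that $D=D_f+\gamma\bigl(\int\rho^2\bigr)vv^\top$ belongs to $\mathcal P$. Then for large $t$ there is $f^{(t)}\in\mathcal W^d$ with $D_{f^{(t)}}=D$ and*
$$\|f^{(t)}-f-\rho\cdot(\xi\circ a_t)\,v\|_\infty\to0 .$$
*In particular $f^{(t)}\to f$ weakly.*

This step increases the variance and leaves every correlation at a non-zero time exactly as it was.

**Proof of Theorem 2.** We may assume that $P$ has $k\ge2$ atoms, all of positive measure. Let $\pi\in\mathbb R^k$ be its distribution. Identify the hyperplane $\{v\in\mathbb R^k:\sum v_i=0\}$ isometrically with $\mathbb R^d$, $d=k-1$. Let $K$ be the simplex in it with vertices $e_i-\pi$.

A partition $Q$ with distribution $\pi$ is the same thing as a mean-zero function $\varphi_Q=e_{Q(\cdot)}-\pi$ with values in the vertices of $K$. We have
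$$\|\varphi_Q\|_2^2=1-|\pi|^2,\qquad\|\varphi_P-\varphi_Q\|_2^2=2d(P,Q).$$
Moreover, $Q$ and $T^{-n}Q$ are independent exactly when $\int(\varphi_Q\circ T^n)\varphi_Q^\top=0$.

Call $f\in\mathcal W^d$ *admissible* if $D_f\in\mathcal P$ and $f$ takes its values in a compact subset of the interior of $K$. Fix a small $\eta>0$.

*The starting function.* By Lemma 7 there is $f\in\mathcal W^d$ with $\|f-\varphi_P\|_2<\eta$ and with values in a compact subset of the interior of $K$. For $i=1,\dots,d$ in turn, add $\kappa\,\xi\circ a_{t_i}$ to its $i$-th coordinate. Here $\kappa$ is small and each $t_i$ is large in terms of the previous choices. The two properties of $f$ persist. By Lemma 9, the new matrix $D_f$ is as close as we wish to the old one plus $\gamma\kappa^2I$. So we may assume that $f$ is admissible.

Apply Lemma 8 with $f_j=f$ and with $D_j$ the symmetric partial sums of the Fourier series of $D_f$. We obtain an admissible $f_0$ and an integer $L$ such that
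$$\|f_0-\varphi_P\|_2<\eta,\qquad\int(f_0\circ T^n)f_0^\top=0\quad(|n|\ge L).\tag{4.2}$$

*The iteration.* Suppose $f_j$ is admissible. Let $\beta_1,\dots,\beta_k$ be its barycentric coordinates in $K$. They are bounded away from $0$. Choose $i\ne i'$ maximizing $\int(\beta_i\beta_{i'})^2$, and call this maximum $m_j$. Since $\beta_i\beta_{i'}$ is a uniform limit of members of $\mathcal S$, there is $\rho\in\mathcal S$ with
$$\tfrac14\beta_i\beta_{i'}\le\rho\le\tfrac12\beta_i\beta_{i'} .$$
Put $v=e_i-e_{i'}$. Adding $\rho\cdot(\xi\circ a_t)v$ to $f_j$ leaves each barycentric coordinate at least half of its former value. So Corollary 1, with $t$ large, gives an admissible $f_{j+1}$ such that $D_{f_{j+1}}-D_{f_j}$ is constant and
$$\|f_{j+1}\|_2^2-\|f_j\|_2^2\ge\tfrac\gamma8m_j,\qquad|\langle f_{j+1}-f_j,f_l\rangle|\le\eta2^{-j}\quad(0\le l\le j).$$

The norms $\|f_j\|_2$ increase and are bounded, so $m_j\to0$. For $l<j$ we have
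$$\|f_j-f_l\|_2^2\le\|f_j\|_2^2-\|f_l\|_2^2+4\eta2^{-l}.\tag{4.3}$$
Hence $f_j$ converges in $L^2$. Since $m_j\to0$, the product of any two distinct barycentric coordinates of the limit vanishes. The limit therefore takes its values in the vertices of $K$. It has mean zero, so it equals $\varphi_Q$ for a partition $Q$ with distribution $\pi$.

The correlations of $\varphi_Q$ at non-zero times are those of $f_0$. By (4.2), $Q$ is independent of $T^{-n}Q$ for $|n|\ge L$. By (4.3),
$$\|\varphi_Q-f_0\|_2^2\le\|\varphi_P\|_2^2-\|f_0\|_2^2+4\eta\le6\eta .$$
So $d(P,Q)<\epsilon$ if $\eta$ is small. This proves (a).

For (b), apply (a) to any partition with the given distribution. Put $Q'=Q\circ a_t$, where $e^t=L$. Then $Q'\circ T^n=Q\circ T^{nL}\circ a_t$, and $a_t$ preserves $\mu$. So the iterates of $Q'$ are pairwise independent. ∎

**Proof of Theorem 3.** Call a tuple $f=(f_1,\dots,f_d)\in\mathcal W^d$ *good* if $\|f_i\|_\infty<1$ for all $i$ and $D_f$ is a constant diagonal matrix with positive diagonal. The functions $f_i\circ T^n$ are then mutually orthogonal.

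Let $\mathcal B$ be the unit ball of $L^\infty$ with the weak topology of $L^2$. Extending tuples by zeros, we regard them as points of the compact metrizable space $\mathcal B^{\mathbb N}$. Let $\mathcal K$ be the closure of the set of good tuples.

Corollary 1 provides two ways of replacing a good tuple by another one that is arbitrarily close to it in $\mathcal B^{\mathbb N}$.

* We can lengthen the tuple. Apply the corollary to $(f,0)$ with $v=e_{d+1}$ and $\rho=1/2$. With $d=0$ this shows that good tuples exist.
* We can increase $\|f_i\|_2^2$ by at least $\frac\gamma{64}(1-\|f_i\|_2^2)^2$ without changing the other norms. Take $v=e_i$ and $\frac18(1-f_i^2)\le\rho\le\frac14(1-f_i^2)$. The tuple stays good because $|f_i|+\rho\le\frac12(1+|f_i|)$.

Repeating the second operation brings all the norms as close to $1$ as we wish. The norm is weakly lower semicontinuous. Hence a generic point of $\mathcal K$ has $\|f_i\|_2=1$ for all $i$.

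For $g\in\mathcal W$ define the lower semicontinuous function
$$m_g(f)=\sum_{i,n}\langle g,f_i\circ T^n\rangle^2 .$$
On good tuples it equals $\sum_i\int|D_{g,f_i}|^2$ and is at most $\|g\|_2^2$.

**Claim.** *In every non-empty open set $\mathcal O\subset\mathcal K$, the supremum $\beta$ of $m_g$ over good tuples equals $\|g\|_2^2$.*

To prove this, we may assume that membership in $\mathcal O$ depends only on the first $d_0$ coordinates. Let $0<\epsilon<1$. By the two operations above there is a good $f\in\mathcal O$, of length $d\ge d_0$, with $m_g(f)>\beta-\epsilon$ and $\|f_i\|_2^2>1-\epsilon$ for $i\le d$. Put
$$g'=g-D_{g,f}D_f^{-1}f\in\mathcal W,\qquad D=D_{g'} .$$
Thus $g'$ is the component of $g$ orthogonal to all the $f_i\circ T^n$. Consequently
$$D_{g',f}=0,\qquad D_{g,g'}=D,\qquad\int D=\|g'\|_2^2\ge\|g\|_2^2-\frac\beta{1-\epsilon}.$$

Define $w=(D+\epsilon)^{-1/2}g'$ and $p=\epsilon^{1/2}(D+\epsilon)^{-1/2}\in\mathbb A$, so that $D_w+p^2=1$. Choose an integer $J\ge(\|w\|_\infty+\|p\|_{\mathbb A})^2$. Let $z_j=\xi\circ a_{t_j}$ for $0\le j\le J$, with each $t_j$ large in terms of all the previous choices. Put
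$$y=\gamma^{1/2}w+pz_0,\qquad\phi_i=\frac14\Bigl(J^{-1/2}y+z_i-\frac1J\sum_{j=1}^Jz_j\Bigr)\quad(1\le i\le J).$$
Then $\|\phi_i\|_\infty\le3/4$.

By Lemma 9, the matrix $D_{(y,z_1,\dots,z_J)}$ is close to $\gamma I$, and the cross-densities of these functions with $f$ are close to $0$. It follows that the relations
$$D_{(f,\phi)}\approx D_f\oplus\frac\gamma{16}I,\qquad D_{g,\phi_i}\approx\frac14\Bigl(\frac\gamma J\Bigr)^{1/2}\frac D{(D+\epsilon)^{1/2}}$$
hold with errors as small as we wish in $\mathbb A$.

By Lemma 8, a matrix close to $I$ transforms $(f,\phi)$ into a good tuple $f'$. Its first $d$ coordinates are uniformly close to those of $f$, so $f'\in\mathcal O$. Using $D^2/(D+\epsilon)\ge D-\epsilon$, we obtain
$$\beta\ge m_g(f')\ge m_g(f)+\frac\gamma{16}\int\frac{D^2}{D+\epsilon}-\epsilon\ge\beta-2\epsilon+\frac\gamma{16}\Bigl(\|g\|_2^2-\frac\beta{1-\epsilon}-\epsilon\Bigr).$$
Letting $\epsilon\to0$ gives $\beta\ge\|g\|_2^2$, which proves the claim.

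By the claim and Baire's theorem there is a point $f\in\mathcal K$ with $\|f_i\|_2=1$ for all $i$, and with $m_g(f)\ge\|g\|_2^2$ for all $g$ in a countable subset of $\mathcal W$ that is dense in $L^2_0$. Since $|f_i|\le1$, each $f_i$ takes only the values $\pm1$.

Take good tuples converging to $f$. Their coordinates have norm at most $1$ and converge weakly to unit vectors, so they converge in norm. Hence the functions $f_i\circ T^n$ have mean zero and are orthonormal. They satisfy Parseval's identity on a dense subset of $L^2_0$, so they form a basis. ∎

*Remark.* Theorems 1 and 2 show that the existence of a partition with pairwise independent iterates is not a spectral property, even among systems of zero entropy. (The system of Theorem 1 has zero entropy by Sinai's theorem.) They do not characterize the systems that have such partitions. We also leave open whether, in Theorem 2(a), $Q$ can be made independent of $u_sQ$ for all large real $s$.
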